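\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rank}

\title{A Reduction of Principal Unimodularity Testing\\ to a Finite Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principally unimodular skew-symmetric matrices include oriented circle graphs and encode all totally unimodular matrices. No analogue of Seymour's decomposition theorem is known for them, and no polynomial-time recognition algorithm. We show that such an algorithm exists provided that, for a single value of $t$, an explicit finite search among $t\times t$ matrices over $GF(5)$ has no solution. We settle the bipartite case of this search, but not the general case. We also show, unconditionally, that the even delta-matroid of a circle graph has an extended formulation of quadratic size.
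\end{abstract}

\section{Introduction}

An integer matrix is \emph{principally unimodular} (PU) if all its principal minors lie in $\{-1,0,1\}$. Bouchet \cite{Bou} proved that every circle graph has an orientation with a PU adjacency matrix. Brijder and Traldi \cite{BT} showed that a graph $G$ is a circle graph exactly when its $3$-matroid $\ZZ_3(G)$ has a totally transversally unimodular representation. This places circle graphs among binary $3$-matroids as regular matroids are placed among binary matroids.

For even delta-matroids the corresponding class is larger. It is represented by all PU skew-symmetric matrices \cite{BCG,GO}, and so contains both circle graphs and regular matroids. These matrices also give integral solutions of linear complementarity problems \cite{CG}.

Regular matroids can be recognized in polynomial time \cite{Sey,Tru}, and their polytopes have extended formulations of polynomial size \cite{AF}. Both results were obtained from Seymour's decomposition theorem. As far as we know, neither has been extended to PU skew-symmetric matrices. In this paper we approach both questions without a decomposition theorem.

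Throughout, $\F=GF(5)$. A principal minor of a skew-symmetric matrix over $\F$ is a square, so it is $0$, $1$ or $-1$.

\begin{definition}
A \emph{chain} of length $t$ is a $t\times t$ matrix $\beta$ over $\F$ such that $\beta(i,j)+\beta(j,i)\ne0$ if and only if $|i-j|=1$. For a word $w=w_1\cdots w_m$ over $\{1,\dots,t\}$, let $T_w$ be the skew-symmetric matrix with entries $\beta(w_a,w_b)$ for $a<b$. The chain is \emph{rigid} if $\det T_w\ne1$ for every nonempty word $w$.
\end{definition}

It suffices to test words of length at most $t^3$ (Lemma~\ref{finite}). So for each $t$, the existence of a rigid chain of length $t$ is a finite question.

\begin{theorem}\label{main}
Suppose that for some $t$ there is no rigid chain of length $t$. Then there is a deterministic polynomial-time algorithm that decides whether a skew-symmetric integer matrix is PU.
\end{theorem}

We have not verified the hypothesis, so Theorem~\ref{main} falls short of solving the recognition problem. We expect the hypothesis to hold, and one finite search would confirm it. Proposition~\ref{bip} excludes long rigid chains in which the even letters are mutually nonadjacent. This includes the bipartite case, which corresponds to total unimodularity.

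Our second result needs no hypothesis.

\begin{theorem}\label{lp}
Let $D$ be a connected digraph on $n$ vertices, each of indegree and outdegree $2$. The convex hull of the transition sets of the Euler circuits of $D$ is a projection of a polytope with at most $24n^2$ inequalities. In particular, the even delta-matroid of an $n$-vertex circle graph has an extended formulation of size $O(n^2)$.
\end{theorem}

The main step toward Theorem~\ref{main} is Theorem~\ref{rigid}, which says that the elements common to all violating submatrices cannot be highly connected. It is modelled on the unique linkage theorem of Robertson and Seymour \cite{RS}; see \cite{BGMMW} for related work on vertex-minors. Our shortening of paths resembles that of Geelen, Hlin\v en\'y and Whittle \cite{GHW}. Matrices built from words are a form of Petkov\v sek's letter graphs \cite{Pet}. The algorithm splits boundaries as Oum and Seymour do \cite{OS}. Theorem~\ref{lp} adapts the flow formulation of spanning trees due to Wong and Martin \cite{Won,Mar}.

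\section{Preliminaries}

\subsection{Pivots and cut-rank}

Let $A$ be a skew-symmetric $E\times E$ matrix. We write $A[X,Y]$ for a submatrix and $A[X]$ for $A[X,X]$. For $X\subseteq U\subseteq E$, put $\rho_U(X)=\rk A[X,U\setminus X]$. This function is symmetric and submodular. A set $X$ is \emph{well-linked} in $A[U]$ if $\rho_U(Y)\ge\min\{|X\cap Y|,|X\setminus Y|\}$ for all $Y\subseteq U$.

If $A[S]$ is nonsingular, then the \emph{pivot} $A*S$ is a skew-symmetric $E\times E$ matrix with the same function $\rho_E$. Its restriction to $E\setminus S$ is the Schur complement of $A[S]$, and Tucker's identity reads
\[
\det(A*S)[X]=\det A[S\triangle X]/\det A[S].
\]
See \cite{BCG,Oum}.

Suppose $A[I,J]$ is nonsingular. Put
\[
D_{I,J}=A-A[E,J]\,A[I,J]^{-1}A[I,E].
\]
We regard a square matrix as a digraph, with an arc $e\to f$ for each nonzero entry $(e,f)$. If no arc of $D_{I,J}$ goes from $X$ to $U\setminus X$, then $\rho_U(X)\le|I|$. Conversely, if $I\subseteq X$, $J\subseteq U\setminus X$ and $|I|=\rho_U(X)$, then there is no such arc.

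Over $\F$, we call $S$ \emph{bad} if $\det A[S]=-1$.

\begin{lemma}\label{five}
A skew-symmetric $\{0,\pm1\}$-matrix is PU if and only if its reduction modulo $5$ has no bad set.
\end{lemma}
\begin{proof}
A PU matrix has only the principal minors $0$ and $1$. Otherwise choose $S$ minimal with $|\Pf A[S]|\ge2$. Repeated expansion of the Pfaffian gives $R\subseteq S$ with $|S\setminus R|=4$ and $\Pf A[R]=\pm1$. By minimality, $(A*R)[S\setminus R]$ has entries in $\{0,\pm1\}$. Hence $|\Pf A[S]|\in\{2,3\}$, and $S$ is bad.
\end{proof}

From here through Section~\ref{sec:alg}, all matrices are over $\F$. A set $X$ is \emph{rigid} in $T$ if no set $S$ meeting $X$ has $\det T[S]=1$. Tucker's identity has two consequences.
\begin{itemize}
\item If $X$ is rigid in $T$ and $\det T[S]=1$, then $X$ is rigid in $T*S$.
\item If $B$ is bad in $A$ and $X$ is contained in every bad set, then $X$ is rigid in $A*B$.
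\end{itemize}

\begin{lemma}\label{distinct}
For every $m$, a sufficiently large set of vectors in $\F^K$ contains $v_1,\dots,v_m$ for which there are distinct $z_1,\dots,z_m\in K$ with $v_i(z_i)\ne v_j(z_i)$ whenever $i<j$. The required size does not depend on $K$.
\end{lemma}
\begin{proof}
Choose a coordinate $z_1$ that is not constant on the set. Choose $v_1$ outside a largest class of equal values at $z_1$, and continue inside that class.
\end{proof}

\subsection{Chains}

Write $\gamma(i,j)=\beta(i,j)+\beta(j,i)$. Suppose a word has two occurrences of a letter $i$. Their rows in $T_w$ differ only at the letters $i\pm1$ between them. If there is no such letter, the determinant is $0$. If there is exactly one, say $j$, then deleting it and one occurrence of $i$ divides the determinant by $\gamma(i,j)^2$.

Now let $|i-j|=1$ and $\beta(i,j)\neq 0$. In a rigid chain, the words $ij$ and $ijij$ force $\beta(i,j)=\pm2$ and $\gamma(i,j)=\pm1$. It follows that $\beta(i,j)=\beta(j,i)=\pm2$.

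\begin{lemma}\label{finite}
If a chain of length $t\ge2$ is not rigid, some word of length at most $t^3$ shows this.
\end{lemma}
\begin{proof}
We may assume that all words of length at most $4$ pass the test, so $\gamma(i,i+1)^2=1$. In a shortest word with determinant $1$, consecutive occurrences of $i$ are then separated by at least two letters $i\pm1$. The multiplicities therefore satisfy $n_{i-1}+n_{i+1}\ge2n_i-2$, where $n_0=n_{t+1}=0$. Hence $n_i\le i(t+1-i)$.
\end{proof}

\begin{proposition}\label{bip}
No rigid chain of length $15$ has $\beta(i,j)=0$ for all even $i$ and $j$.
\end{proposition}
\begin{proof}
Suppose one does. After changing signs of letters, $\beta(i,j)=2$ whenever $|i-j|=1$. If $i$ is even and $g$ is odd, then $\beta(i,g)=\pm2$. Indeed, if $\beta(i,g)=0$, then $i$, $g$ and one consecutive letter of each give determinant $1$.

For even $i$, a \emph{gadget} of type $i$ is the word $(i,i-1,i+1,i)$. Consider a concatenation of gadgets, and let $g_a,e_a,f_a$ be the first three elements of the $a$th. Simultaneous row and column operations show that its determinant is $(\det\sigma)^2$, where
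\[
\sigma(a,b)=T(g_a,e_b)-T(g_a,f_b)\in\{0,\pm1\}.
\]
The gadgets on a shortest directed cycle of $\sigma$ would give determinant $1$. So $\sigma$ is always acyclic.

An arc from type $i$ to type $i\pm2$ is present for exactly one of the two orders of the gadgets. For types at distance at least $4$, the order does not matter. A closed walk on the types can be realized by a cycle of gadgets unless all its arcs require the tail to be earlier, or all require it to be later. Hence all arcs $i\to i\pm2$ require the same order, and there are no arcs at distance $4$ or more.

By the second statement, $\beta(i,g)$ is constant on the odd $g\ge i+3$, and also on the odd $g\le i-3$. By the first, all these constants have one value $c$. Take the pairs $\{i,i+1\}$ for $i=2,6,10,14$, each ordered so that its even--odd entry is $-c$. The even--odd submatrix is $4\times4$, with $-c$ on the diagonal and $c$ elsewhere. So the word has determinant $(16c^4)^2=1$, a contradiction.
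\end{proof}

\section{Blocks}

Let $V$ be a finite-dimensional vector space with a bilinear form $\beta$, and put $\gamma(u,v)=\beta(u,v)+\beta(v,u)$. A \emph{block} is a finite set $\Lambda$ with a skew-symmetric matrix $T$ and vectors $v_e\in V$ for $e\in\Lambda$. Its \emph{defect} is the matrix
\[
M(e,f)=T(e,f)-\beta(v_e,v_f).
\]
Thus $M(e,f)+M(f,e)=-\gamma(v_e,v_f)$. The \emph{digraph} of the block is that of $M$.

In a \emph{concatenation} of blocks we put $T(e,f)=\beta(v_e,v_f)$ whenever $e$ lies in an earlier block than $f$. Then $M(e,f)=0$ and $M(f,e)=-\gamma(v_e,v_f)$.

We write $B$ and $\Gamma$ for the matrices of $\beta$ and $\gamma$. For a given set $S$, we write $v$ for the matrix with rows $v_e$, $e\in S$.

\begin{lemma}\label{zero}
Let $S_1\cdots S_m$ be a concatenation of nonempty blocks with nonsingular defects, where $m$ is large in terms of $\dim V$. Then some $S=S_a\cup\dots\cup S_b$ with $a\le b$ satisfies
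\[
\det T[S]=1,\qquad v^TM[S]^{-1}v=0,\qquad v^TT[S]^{-1}v=0.
\]
\end{lemma}
\begin{proof}
Put $H(S)=v^TM[S]^{-1}v$. Inverting a block triangular matrix gives $H(SS')=H(S)\circ H(S')$, where $H\circ H'=H+H'+H'\Gamma H$. This operation is associative, with identity $0$. From $M+M^T=-v\Gamma v^T$ we get $H(S)\circ H(S)^T=0$.

So the pairs $(H(S),\det M[S])$ multiply in a finite group of bounded order, and some consecutive product is $(0,1)$. For this $S$ we have $T=M+vBv^T$. Hence $\det T=\det M\det(1+BH)=1$ and $T^{-1}v=M^{-1}v$.
\end{proof}

Now fix a set $K$ of \emph{probes}. Each $z\in K$ is a linear functional on $V$, no nonzero vector is killed by all probes, and $K$ carries a skew-symmetric matrix. Probes are attached to a block by $T(e,z)=z(v_e)$.

Some elements of a block may be \emph{marked}. A family of blocks is \emph{rigid} if the marked elements form a rigid set in every concatenation of its members, with the probes attached. A one-element block is determined by its vector $v$, and is called a \emph{letter}. It is \emph{null} if $\beta(v,v)=0$.

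\begin{lemma}\label{ops}
In a rigid family, no marked element lies on a directed cycle, and loops count as cycles. The family stays rigid when any of the following is added.
\begin{enumerate}
\item A concatenation of members, or a subset of a member, possibly with fewer marks.
\item The \emph{reduction} of a member $\Lambda$ by a set $S$ with $M[S]$ nonsingular. This is the block on $\Lambda\setminus S$ whose defect is the Schur complement of $M[S]$ and whose vectors are $v'_e=v_e-M[e,S]M[S]^{-1}v$.
\item A marked copy of a null letter $v$ of the family, if $\gamma(u,v)\ne0$ for some marked letter $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $M[S]$ is nonsingular, Lemma~\ref{zero} applied to copies of $S$ shows that $S$ has no marked element. The vertex set of a shortest directed cycle through a given element has nonsingular defect, since only one term of the determinant is nonzero. This proves the first assertion. Item 1 is clear.

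For item 2, follow $\Lambda$ by further copies of $S$, so that $S$ and these copies form a set $S^*$ as in Lemma~\ref{zero}. In any concatenation containing this one as a factor, pivot on $S^*$ and delete it. This preserves rigidity. Put $N=M[S^*]^{-1}$, and let $v$ now refer to $S^*$. Since $v^TNv=0$, we have
\[
T[S^*]^{-1}=N-NvBv^TN,\qquad N^Tv=-Nv.
\]
Substitution shows that the new entries are
\[
M(e,f)-M[e,S^*]\,N\,M[S^*,f]+\beta(v'_e,v'_f),
\]
where $v'_e=v_e-M[e,S^*]Nv$. The new entries at probes are $z(v'_e)$, and $T[K]$ is unchanged. Outside $\Lambda$ we have $v'_e=v_e$, and the defect from an earlier block to a later one remains zero. Inside $\Lambda$, triangularity of $N$ allows us to replace $S^*$ by $S$. So $\Lambda$ has been replaced by its reduction.

For item 3, replacing an occurrence of $v$ by $vuv$ multiplies the determinant by $\gamma(u,v)^2$. Replacing it by $vuvuv$ therefore preserves the determinant and introduces a marked $u$.
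\end{proof}

From here through Section~\ref{sec:alg}, we assume that there is no rigid chain of length $t$. A block is \emph{connected} if the underlying graph of its digraph is connected.

\begin{proposition}\label{span}
There is $d=d(t)$ such that, in a rigid family, the vectors of a connected block with a marked element span a space of dimension at most $d$.
\end{proposition}
\begin{proof}
Close the family under the operations of Lemma~\ref{ops}. Let $x$ be marked in the given block $\Lambda$; we may assume $|\Lambda|>1$. Form the graph on the vectors of marked letters in which $u$ and $v$ are adjacent when $\gamma(u,v)\ne0$. These vectors are null, since marked elements have no loops. Let $R$ be the component containing $v_x$. Let $V_0$ be its span, and $V_0^\perp$ the orthogonal space of $V_0$ under $\gamma$.

\emph{Step 1. Every letter $v\notin V_0^\perp$ of the family lies in $V_0$.}
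Choose $u\in R$ with $\gamma(u,v)\ne0$. If $v$ is null, then $v\in R$ by Lemma~\ref{ops}(3). Otherwise, reduce the concatenation $vu$ by its first element. This gives a marked letter $u-cv$ with $c\ne0$, which is adjacent to $u$.

\emph{Step 2. If $e_1,\dots,e_k$ is an undirected path in a member, with vectors $v_1,\dots,v_k$, and $v_1\notin V_0^\perp$, then $v_k\in V_0$.}
We use induction on $k$, starting from Step 1. We may assume that the path is induced, that it is the whole block, and that $v_2,\dots,v_k\in V_0^\perp$. As $v_1\in V_0$, we have $M(e_2,e_1)=-M(e_1,e_2)\ne0$.

If $v_1$ is not null, reduce by $\{e_1\}$. This adds a nonzero multiple of $v_1$ to $v_2$, and induction applies to $e_2,\dots,e_k$.

If $v_1$ is null, then $v_1\in R$ and $M[\{e_1,e_2\}]$ is nonsingular. Append a marked letter $u\in R$ with $\gamma(u,v_1)\ne0$, and reduce by $\{e_1,e_2\}$. The vector $u$ becomes $u+av_1+bv_2$ with $b\ne0$. This is adjacent to $v_1$, so $v_2\in V_0$. If $k\ge3$, it follows that $M(e_3,e_2)=-M(e_2,e_3)\ne0$. The reduction then adds a nonzero multiple of $v_1$ to $v_3$, and induction applies to $e_3,\dots,e_k$. This completes Step 2.

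Let $y$ be a neighbour of $x$ in $\Lambda$. Only one arc joins them, so $\gamma(v_x,v_y)\ne0$. Step 2, applied to paths starting at $y$, puts all vectors of $\Lambda$ in $V_0$.

\emph{Step 3. The degrees in $R$ are bounded by an absolute constant.}
Suppose $u$ has very many neighbours. By Lemma~\ref{distinct} and Ramsey's theorem, there are many neighbours $v_i$ and distinct probes $z_i$ with the following properties. The value $z_i(v_j)$ is $a$, $\delta$ or $c$ according as $j<i$, $j=i$ or $j>i$, and $\delta\ne c$. The values $\beta(u,v_i)$ and $\beta(v_i,u)$ are constant. The values $\beta(v_i,v_j)$ and $T(z_i,z_j)$ depend only on the order of $i$ and $j$.

For odd $i$, put $y'_i=v_i$. Put $y_i=v_i$ if $\delta\ne a$, and $y_i=v_{i+1}$ otherwise. Concatenate the words $y_iuy'_i$ and attach the probes $z_i$. The resulting matrix is also a concatenation of copies of a four-element block $\{y,u,y',z\}$ over $\F^4$. Its defect at $(e,f)$ is the entry within a copy minus the entry from $e$ to $f$ in a later copy. By our choices, this defect contains the cycle $u\to y\to z\to y'\to u$. Applying Lemma~\ref{zero} to a shortest cycle through $u$ contradicts rigidity.

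Finally, an induced path with $t$ vertices in $R$ would be a rigid chain. So $R$ has bounded degree and bounded diameter, and $\dim V_0\le|R|$ is bounded.
\end{proof}

\section{Rigid sets}

\begin{theorem}\label{rigid}
There is $\theta=\theta(t)$ such that no rigid set of $\theta$ elements is well-linked.
\end{theorem}
\begin{proof}
Suppose there are arbitrarily large rigid well-linked sets $X$, in matrices $T$. We first choose a repeating submatrix of maximum rank. We then use the connectivity of $X$ to find a directed cycle through a marked element.

\emph{Patterns.}
Consider disjoint sets $K,\Lambda_1,\dots,\Lambda_m$, each $\Lambda_i$ identified with a set $\Lambda$. Call them \emph{homogeneous} if $T(e_i,f_j)$ depends only on $e$, $f$ and the sign of $j-i$, and $T(e_i,z)$ for $z\in K$ is independent of $i$. These entries and $T[K]$ form a \emph{pattern}. We may mark elements of $\Lambda$ all of whose copies lie in $X$. A pattern is \emph{attained} if it occurs with arbitrarily large $m$.

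Move $\Lambda_1$ and $\Lambda_m$ into $K$, and let $v_e=T[e_i,K]$ for $1<i<m$. Then $\beta(v_e,v_f)=T(e_i,f_j)$, for $i<j$, defines a bilinear form on the span of these vectors. So an attained pattern is a block forming a rigid family, with the coordinates in $K$ as probes. By Proposition~\ref{span}, the vectors in the component of a marked element have rank at most $d$.

Some such component has at least two elements. Indeed, by Ramsey's theorem we may take $T[X]$ constant above the diagonal. The constant is $0$, as otherwise four elements have determinant $1$. The rows of $X$ are distinct, since $X$ is well-linked. Lemma~\ref{distinct} and Ramsey's theorem now give an attained pattern $\{x,z\}$ with $x$ marked and $M(z,x)\ne0$. A marked $x$ and a neighbour $y$ satisfy $\gamma(v_x,v_x)=0\ne\gamma(v_x,v_y)$, so the rank is at least $2$.

Among the components of marked elements in attained patterns, choose one of maximum rank $r\geq 2$. Restrict $\Lambda$ to this component, retaining the enlarged $K$, and let $x\in\Lambda$ be marked. Choose $I\subseteq\Lambda$ and $J\subseteq K$ of size $r$ with $T[I,J]$ nonsingular.

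Take a long occurrence of this pattern and cut it into consecutive intervals $Z_1,\dots,Z_n$. Each consists of a \emph{core} $C_j$ of $r+1$ copies, with a \emph{buffer} of $4|\Lambda|+3$ copies on each side. Let $I_j$ be a copy of $I$ in $C_j$, and put $D_j=D_{I_j,J}$ and $N_0=K\cup Z_1\cup\dots\cup Z_n$.

\emph{Short paths.}
For $j=1,\dots,n$ in turn, we find a directed path of $D_j$ from $C_j$ to an element $w_j\in N_{j-1}\setminus Z_j$. Its length will be bounded independently of $n$. We let $P_j$ be its set of vertices outside $N_{j-1}$, and put $N_j=N_{j-1}\cup P_j$. In doing so we may pivot on sets of determinant $1$, provided that $T[N_{j-1}]$ is unchanged.

The set reachable from $C_j$ has cut-rank at most $r$ and contains $r+1$ elements of $X$. As $X$ is well-linked, it meets every other core. So a path exists; choose a shortest one.

Suppose it is very long. Then it has a long run of consecutive vertices outside $N_{j-1}$ that avoids the last two vertices. For $e$ in this run, $D_j[e,N_{j-1}\setminus Z_j]=0$. Hence $T[e,N_{j-1}]$ is a fixed linear function of the vector $T[e,J\cup Z_j]$. With these vectors the run is a block whose defect is $M=D_j$, for a bilinear form of rank at most $r$. In the order of the path, $M$ is nonzero on the superdiagonal and zero above it.

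Every $2r+2$ consecutive vertices of the run contain an interval on which $M$ is nonsingular. Otherwise, induction on the length of intervals shows that all entries on and below the diagonal vanish. Then $M+M^T$ has rank at least $2r+1$, which is impossible.

Choose many such intervals, separated by gaps. They form a concatenation, and Lemma~\ref{zero} gives a union $S$ of some of them. Pivoting on $S$ leaves $T[N_{j-1}]$ unchanged. Outside $S$, it replaces $D_j$ by the Schur complement of $M[S]$, by the quotient property of Schur complements.

Now $M[S]^{-1}$ is block lower triangular. On each interval, its entry in the first row and last column is nonzero. So the two vertices flanking each interval become joined by an arc, and the other arcs of the path survive. The path has become shorter. Repeating this gives the required bound.

\emph{A larger pattern.}
Let $n$ tend to infinity. The sets $Z_j\cup P_j$ have bounded size, so one of the following holds for unboundedly many $j$.
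\begin{enumerate}
\item[(a)] The element $w_j$ is the same element $w$.
\item[(b)] We have $w_j\in Z_i\cup P_i$ for some $i=i(j)\ne j$, and the pairs $\{i,j\}$ are disjoint.
\end{enumerate}
In case (a), use the blocks $Z_j\cup P_j$ and add $w$ to $K$, discarding a block that contains it. In case (b), use the blocks $Z_j\cup P_j\cup Z_i\cup P_i$. Order the blocks by $j$. Ramsey's theorem gives an attained pattern, with the copies of $x$ marked. In case (b) we may also assume that $i(j)$ is monotone. Let $M'$ be the new defect, and consider a block other than the first and last.

On $Z_j$, the matrix $M'$ is the old defect of the concatenated copies, so $Z_j$ is connected. By the maximality of $r$, its component $\Lambda'$ has rank $r$, and vectors in $\Lambda'$ are determined by their coordinates in $J$. Thus $D_j(e,f)=0$ whenever $e\in\Lambda'$ and $f$ is a probe or lies in another block.

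For $e\in\Lambda'$ and $f$ in the same block, subtract this equation for a later copy of $f$. We obtain
\[
D_j(e,f)=M'(e,f)-T[e,J]\,T[I_j,J]^{-1}M'[I_j,f].
\]
Using an earlier copy gives the same identity with $-M'^{\,T}$ in place of $M'$. So if $D_j(e,f)\ne0$, then $M'$ has an arc from $I_j\cup\{e\}$ to $f$, and an arc from $f$ to $I_j\cup\{e\}$.

By induction along the path, $w_j$ is not a probe, which excludes case (a). Moreover, in $M'$ every vertex of the path is reachable from $C_j$ and can reach $C_j$.

The same argument applies to $i$ and the vertices of $P_i$. Here $M'[Z_i]$ is the old defect or its negative transpose, so $Z_i$ too is connected. It follows that $Z_i\subseteq\Lambda'$, and that $M'$ has directed paths in both directions between $C_j$ and $Z_i$. Copies of one element of $\Lambda$ agree on $J$, so they have the same new vector. Consequently $M'[Z_i\cup Z_j]$ is the old defect.

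In the old digraph, an edge of $\Lambda$ with $\gamma=0$ can be traversed in either direction within a copy. An edge with $\gamma\ne0$ can be traversed in either direction while moving to any earlier copy. Any two elements of $\Lambda$ are joined by a walk of length less than $2|\Lambda|$ that uses an edge of the second kind.

Let $x^*$ be the copy of $x$ in the middle of the buffer of $Z_j$ that lies between $C_j$ and $Z_i$. Then every element of the later of $C_j$ and $Z_i$ can reach $x^*$, and $x^*$ can reach every element of the earlier one. We also have a directed path from the earlier set to the later. So $x^*$ lies on a directed cycle, contrary to Lemma~\ref{ops}.
\end{proof}

Pivoting on a bad set gives the form in which we use the theorem:
\begin{quote}
$(*)$ If $A[W]$ has a bad set and $Y$ lies in all its bad sets, then no $\theta$ elements of $Y$ are well-linked in $A[W]$.
\end{quote}

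\section{The algorithm}\label{sec:alg}

In this section we prove Theorem~\ref{main}. We reject a matrix with an entry outside $\{0,\pm1\}$. By Lemma~\ref{five}, it remains to find a bad set in a matrix $A$ over $\F$.

Let $E=\{1,\dots,n\}$, $E_\tau=\{\tau,\dots,n\}$ and $\Theta=300\theta$. Call a set \emph{short} if it has at most $2\Theta$ elements. In the following definitions $B,C,I,J,J'$ range over short sets.

Let $\ZZ^0$ consist of $E$, the short sets, and the strong components of the digraphs $D_{J,J'}[E_\tau\cup I]$. A set is \emph{derived} from $Z$ if it is a Boolean combination of $Z$ and at most three sets of the following kinds:
\begin{itemize}
\item a short set;
\item the set reachable from $C$ in $D_{J,J'}[B\cup(Z\cap(E_\tau\cup I))]$;
\item the union of an initial segment of the strong components of $D_{J,J'}[Z]$, listed by a fixed rule so that no arc goes from an earlier one to a later one.
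\end{itemize}
Let $\ZZ^{i+1}$ consist of the sets derived from members of $\ZZ^i$, and put $\ZZ=\ZZ^4$. This family is computable in polynomial time.

An \emph{admissible tree} has nodes $(Z,U)$ with $Z\in\ZZ$, $Z\subseteq U$ and $\rho_U(Z)\le2\Theta$. The root is $(E,E)$, and $Z$ is short at the leaves. Every other node does one of two things. It \emph{splits}, with children $(Z_1,U)$ and $(Z_2,U)$ where $Z_1,Z_2$ partition $Z$. Or it \emph{deletes} some $e\in Z$, with the single child $(Z-e,U-e)$.

\begin{lemma}\label{tree}
If $A$ has a bad set, then there are an admissible tree and a bad set that contains no deleted element.
\end{lemma}
\begin{proof}
We build the tree depth first, stopping whenever $Z$ is short and omitting splits with an empty part. Let $W$ be the set of elements not yet deleted anywhere. It will always contain a bad set.

Each node carries an index $\tau$ and a \emph{protected} set $I\subseteq Z$, with $Z\subseteq E_\tau\cup I$ and $E_\tau\subseteq U$. The rows of $A[I,U\setminus Z]$ are independent, so $I$ is short. Initially $\tau=1$ and $I=\emptyset$. Protected elements are never deleted, and they stay protected in the children.

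At a split, we extend the protected set of the first child to a row basis of $A[Z_1,U\setminus Z_1]$. By induction, this ensures the following whenever a node is visited:
\[
A[Z,W\setminus Z]\ \text{and}\ A[Z,U\setminus Z]\ \text{have the same column space.}
\]

To \emph{advance} at a node, let $e$ be the least element of $Z\setminus I$. If $W-e$ contains a bad set, delete $e$. Otherwise split off $\{e\}$ as the second child; then $e$ lies in every bad subset of $W$. In both cases continue with $Z-e$ and $\tau=e+1$.

\emph{Rounds.}
Suppose a node $(Z_0,U)$ has $k=\rho_U(Z_0)$ with $150\theta\le k\le\Theta$. We describe a round, which uses only sets derived from $Z_0$ and leaves pieces of cut-rank at most $2k/3+5\theta$.

Choose a column basis $B\subseteq W\setminus Z_0$ of $A[Z_0,U\setminus Z_0]$. Let $L$ consist of $B$ and the undeleted elements of $Z_0$. Then $\rho_U=\rho_L$ on subsets of $L\setminus B$. The round follows first children, so the pieces it splits off remain intact while it runs. Let $Y$ be the set of elements split off by advancing during the round.

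We maintain a set $H_0$, initially empty, such that the current set is $Z=L\setminus(B\cup H_0)$ and
\begin{gather*}
Y\subseteq H_0,\qquad \rho_L(H_0)\le\theta,\qquad |H_0\cap B|<k/3,\\
\rho_L(H_0)\le\rho_L(H')\quad\text{whenever }Y\subseteq H'\subseteq H_0.
\end{gather*}
In particular, $\rho_U(Z)\le k+\theta$.

Suppose first that some $X\subseteq L$ has $\rho_L(X)<3\theta$ and $k/3\le|X\cap B|\le2k/3$. The set $X'=X\setminus H_0$ has cut-rank less than $4\theta$. Choose $J\subseteq X'$ and $J'\subseteq L\setminus X'$ witnessing this rank. Let $X''\subseteq X'$ be the set reachable from $J\cup(X'\cap B)$ in $D_{J,J'}[L]$. Split $Z$ into $Z\cap X''$ and $Z\setminus X''$, and end the round. Both pieces are derived from $Z_0$ and have cut-rank at most $2k/3+5\theta$.

Now suppose there is no such $X$. Call $X\subseteq L$ \emph{small} if $\rho_L(X)<3\theta$ and $|X\cap B|<k/3$. Every set of cut-rank less than $3\theta$ is small or has a small complement. A union of two small sets is small if its cut-rank is less than $3\theta$.

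Choose $Y'\subseteq Y$ maximal such that $\rho_L(X)\ge|X\cap Y'|$ for all small $X$. Any $\theta$ elements of $Y'$ would be well-linked in $A[L]$, and hence in $A[W]$. So $|Y'|<\theta$ by $(*)$. Every element of $Y$ lies in a small set for which equality holds. By submodularity, such sets are closed under union. Thus $Y$ lies in a small set of cut-rank less than $\theta$.

Among the small sets containing $Y$, choose $H$ of minimum cut-rank and, subject to this, maximal. Since $\rho_L(H\cap H_0)\ge\rho_L(H_0)$, submodularity gives $H_0\subseteq H$. Choose $J\subseteq L\setminus H$ and $J'\subseteq H$ witnessing $\rho_L(H)$. By maximality, $L\setminus H$ is exactly the set reachable from $J\cup(B\setminus H)$ in $D_{J,J'}[L]$. It lies in $B\cup(Z_0\cap(E_\tau\cup I))$, so $L\setminus(B\cup H)$ is derived from $Z_0$.

Split $Z$ with this set as the first child. The second child has cut-rank at most $2\theta+k/3$. Then advance at the first child. Put $H_0=H$ if $e$ is deleted, and $H_0=H+e$ otherwise.

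The last condition on $H_0$ is preserved. When $e$ is added, this follows from submodularity. When $e$ is deleted, each cut-rank drops by at most one, and if that of $H$ does not drop then neither does that of any subset of $H$. We repeat until the round ends or reaches a leaf.

\emph{The whole tree.}
Start at a node with $Z\in\ZZ^0$ and $\rho_U(Z)\le\Theta$, such as the root. At most two levels of rounds leave pieces in $\ZZ^2$ of cut-rank less than $150\theta$. Advance once in each piece.

For a resulting node $(Z,U)$, choose $J\subseteq Z$ and $J'\subseteq U\setminus Z$ witnessing $\rho_U(Z)\le150\theta$. No arc of $D_{J,J'}$ goes from $Z$ to $U\setminus Z$. So $Z$ is a union of strong components of $D_{J,J'}[E_\tau\cup I]$. Split them off one at a time, last first.

The initial segments belong to $\ZZ^4$ and have cut-rank at most $150\theta$. Each component is a difference of two segments, so it has cut-rank at most $\Theta$. It also belongs to $\ZZ^0$ and is smaller than the set we started with. We repeat the construction there.
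\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ and $Q$ be disjoint sets. For each $Q'\subseteq Q$, take the Pfaffian of $A[S]$ bordered by the columns $A[S,Q']$, with zero entries on $Q'\times Q'$. The vector of these Pfaffians, up to a common sign, is the \emph{$Q$-signature} of $S$. For short $Q$ there are boundedly many signatures.

Suppose $A[S]$ is extended to a skew-symmetric matrix by columns that are prescribed linear combinations of the columns $A[S,Q]$, with prescribed entries between the new elements. By expansion and multilinearity, the Pfaffian of the extension is a linear function of the signature, with coefficients independent of $S$.

We compute families $\RR(Z)$ of subsets of $Z$, for $Z\in\ZZ$ in order of size. If $Z$ is short, we take all subsets. Otherwise the candidates are the sets $S_1\cup S_2$ with $S_i\in\RR(Z_i)$, over all partitions of $Z$ into two nonempty members $Z_1,Z_2$ of $\ZZ$. For each short $Q\subseteq E\setminus Z$, we keep one candidate for each $Q$-signature that occurs. This takes polynomial time. We report a violation if $\RR(E)$ contains a bad set.

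Suppose a bad set exists. Take a tree and a bad set $S$ from Lemma~\ref{tree}. For each node $(Z,U)$, fix a column basis $Q$ of $A[Z,U\setminus Z]$. We claim that $\RR(Z)$ contains a set with the $Q$-signature of $S\cap Z$.

This is clear at the leaves, and follows by induction at deletions. At a split, replace first $S\cap Z_1$ and then $S\cap Z_2$ by the sets given by induction. At each replacement, $Q$ and the other part lie in $U\setminus Z_i$. So the observation above shows that the $Q$-signature of the union is unchanged. The union is a candidate, which proves the claim.

At the root, $Q=\emptyset$ and the signature is $\pm\Pf A[S]$. So $\RR(E)$ contains a bad set.
\end{proof}

\section{Euler circuits and linear programs}

This section does not use the hypothesis on chains. Let $D$ be as in Theorem~\ref{lp}. A \emph{transition} at a vertex pairs its two incoming half-edges with its two outgoing ones, so each vertex has two transitions. A \emph{subtransversal} $S$ contains at most one transition from each vertex. Splitting these vertices along their transitions partitions the edges into connected classes, and we let $c(S)$ be the number of classes.

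The Euler circuits of $D$ form an even delta-matroid. Up to twisting, it is the delta-matroid of the circle graph that records interlacement in any one of them \cite{Bou,Bou2}. The polytope of a delta-matroid is defined by the inequalities $x(S)\le\max_C|C\cap S|$, where $S$ ranges over subtransversals and $C$ over feasible transversals, together with one equation for each skew class \cite{Bou2,BC}.

Here the maximum is $|S|-c(S)+1$. Indeed, at least $c(S)-1$ of the splittings must be undone to restore connectivity, and this number suffices. So our polytope consists of the $x\ge0$ that sum to $1$ at each vertex and satisfy
\begin{equation}\label{rank}
\sum_{s\in S}(1-x_s)\ge c(S)-1\qquad\text{for every subtransversal }S.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{lp}]
Fix an edge $e_0$. A \emph{schedule} at a vertex is an ordering $\sigma=(h_1,h_2,h_3,h_4)$ of its half-edges with $h_1$ and $h_3$ incoming. It describes a first passage from $h_1$ to $h_2$ and a second from $h_3$ to $h_4$. Each vertex has four schedules.

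Introduce variables $y_\sigma$ that sum to $1$ at each vertex. Let $x_s$ be the sum of $y_\sigma$ over the schedules with transition $s$. For each edge $r\ne e_0$, introduce variables satisfying
\[
0\le z^r_{\sigma,2}\le z^r_{\sigma,1}\le y_\sigma .
\]
Send $z^r_{\sigma,1}$ units along the first passage of $\sigma$, and $z^r_{\sigma,2}$ units along the second. Require, by linear equations, that the result is a unit flow from the midpoint of $e_0$ to the midpoint of $r$. There are at most $3\cdot4n\cdot2n=24n^2$ inequalities.

An Euler circuit gives a solution. Traverse it from the midpoint of $e_0$, let $y$ record the schedules, and let $z^r$ record the passages made before reaching $r$.

Conversely, take any solution and any subtransversal $S$. Let $K$ be a class not containing $e_0$, and choose $r\in K$. The net flow of $z^r$ into $K$ is $1$. A schedule contributes nothing to it if its vertex is not split or its transition belongs to $S$. For any other schedule, the transition in $S$ pairs $h_1$ with $h_4$ and $h_3$ with $h_2$. Its contribution is then
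\[
(z^r_{\sigma,1}-z^r_{\sigma,2})\bigl([h_2\in K]-[h_1\in K]\bigr)\le y_\sigma\,[h_2\in K].
\]
Sum over the $c(S)-1$ classes $K$. Each half-edge $h_2$ lies in just one class, so we obtain \eqref{rank}.

A disconnected circle graph is handled one component at a time.
\end{proof}

The proof uses the fact that, when a circuit departs from a transition of $S$, its two passages cross between the two classes in opposite directions. This can fail for the third transition of an undirected $4$-regular graph. We do not know whether the full $3$-matroid $\ZZ_3(G)$ of a circle graph has an extended formulation of polynomial size.

\end{document}
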